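\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\UConf}{UConf}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Cohomology of the universal smooth cubic surface via binary quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Das's theorem that the universal smooth cubic surface has the rational cohomology of $\PGL(4,\CC)\times\PP^2$.
The $27$ lines reduce the theorem to a statement about cubic surfaces with a line, and completing the square reduces that statement to Arnold's computation for four points in the plane.
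The same argument reproves Vassiliev's theorem on the space of smooth cubic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Complex cubic surfaces in $\PP^3$ are parametrized by $\PP^{19}$, and the smooth ones form a connected open subset $M$.
The \emph{universal smooth cubic surface} is
\[U=\{(S,p)\in M\times\PP^3 \mid p\in S\}.\]
Its projection $\pi\colon U\to M$ is a proper submersion, hence a fiber bundle, and commutes with the action of $\PGL(4)=\PGL(4,\CC)$.

Vassiliev \cite{Vas99} found that $M$ and $\PGL(4)$ have the same rational cohomology, and Peters and Steenbrink \cite{PS03} showed that an orbit map realizes the isomorphism.
Building on these results, Das determined the cohomology of $U$.
The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[{Das \cite[Theorem 1.1]{Das19}}]\label{main}
Write $\iota\colon U\to M\times\PP^3$ for the inclusion and $\eta\in H^2(\PP^3;\QQ)$ for the class of a hyperplane.
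The map $\iota^*$ kills $1\otimes\eta^3$ and induces an isomorphism
\[H^*(M\times\PP^3;\QQ)/(\eta^3)\xrightarrow{\ \sim\ }H^*(U;\QQ).\]
With rational coefficients there are therefore isomorphisms of rings and of mixed Hodge structures
\[H^*(U)\cong H^*(M\times\PP^2)\cong H^*(\PGL(4))\otimes H^*(\PP^2)\cong\Lambda(\alpha_3,\alpha_5,\alpha_7)\otimes\QQ[\eta]/(\eta^3),\]
where $\alpha_{2k-1}$ has degree $2k-1$ and type $(k,k)$, and $\eta$ has type $(1,1)$.
Each $H^k(U;\QQ)$ is pure of Tate type.
\end{theorem}

The proof in \cite{Das19} applies Vassiliev's simplicial resolution to the singular cubics through a point.
It needs the classification of their singular loci and a case analysis of how those loci sit relative to the point.
We mark a line instead of a point, and classify nothing.
The lines on $S$ span $H^2(S)$, so it is enough to show that the space $M(1)$ of smooth cubic surfaces with a line has the rational cohomology of $\PGL(4)$ (Section~\ref{sec:incidence}).
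A cubic with a line has a normal form which is smooth exactly when a certain binary quintic has distinct roots.
This turns the problem into one about points on $\PP^1$, where the answer is classical (Section~\ref{sec:line}).

Several of the ingredients come from earlier work.
The cohomology of $M(1)$ was first computed by Das \cite{Das18}, again by simplicial resolution.
Bergvall and Gounelas \cite{BG19} recovered it from their computation of the cohomology of the moduli space of marked cubic surfaces, which uses point counts and computer algebra.
The passage from $M(1)$ to the vanishing of twisted cohomology is the transfer argument of \cite[Corollary 1.4]{Das18}, and a remark in \cite[\S1.1]{Das19} notes that this vanishing, together with a section of $\pi$, would give Theorem~\ref{main}.
The description of a cubic surface with a line by five plus two points on $\PP^1$ is taken from Dolgachev, van Geemen and Kond\=o \cite[\S3]{DGK05}; see also \cite[\S3]{CGH23}.
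Our contribution is to observe that this description, in a suitable equivariant form, replaces all of the computations above.
None of the results mentioned so far is assumed in the proof.

\subsection{Applications: the base and the \texorpdfstring{$W(E_6)$}{W(E6)} local system}

Two further known results are proved on the way.
Let $V$ be the local system on $M$ whose fiber at $S$ is the primitive cohomology $\eta^\perp\subset H^2(S;\QQ)$.
Its monodromy is the reflection representation of $W(E_6)$, although we will not need this.

\begin{corollary}[\cite{Vas99,PS03,Das18,Das19}]\label{byproducts}
\leavevmode
\begin{enumerate}
\item The orbit maps $\PGL(4)\to M(1)$ and $\PGL(4)\to M$ induce isomorphisms on rational cohomology.
\item $H^*(M;V)=0$.
\end{enumerate}
\end{corollary}

For the consequences of Theorem~\ref{main} for the moduli space $U/\PGL(4)$ and for point counts over finite fields, see \cite[\S1.1]{Das19}.

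\section{Rational cohomology of the incidence variety}\label{sec:incidence}

\subsection{Definitions and setup}

Cohomology has coefficients in $\QQ$ unless a local system is displayed.
We write $\UConf_n(Z)$ for the space of $n$-element subsets of $Z$, and set
\[M(1)=\{(S,L)\mid S\in M,\ L\subset S\text{ a line}\}.\]
Apart from general algebraic topology, we use three classical facts.

\begin{enumerate}
\item[(F1)] The projection $\rho\colon M(1)\to M$ is a $27$-sheeted covering (Cayley--Salmon; see \cite{Har79}).
Each $S\in M$ is a blowup of $\PP^2$ at six points, so it has no odd cohomology, and the classes of its lines span $H^2(S)$ \cite[\S V.4]{Har77}.
\item[(F2)] The space $\UConf_4(\CC)$ has the rational Betti numbers of a circle (Arnold \cite{Arn70}).
\item[(F3)] The ring $H^*(\PGL(4))$ is an exterior algebra on classes $\alpha_3,\alpha_5,\alpha_7$, where $\alpha_{2k-1}$ has degree $2k-1$ and Hodge type $(k,k)$ \cite[Th\'eor\`eme 9.1.5]{Del74}.
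\end{enumerate}

For a Lie group $G$ acting smoothly on a manifold $Z$, let $H_G^*(Z)=H^*(EG\times_GZ)$.
Call $Z$ \emph{$G$-acyclic} if $H^*_G(Z)=\QQ$, concentrated in degree $0$.
The following properties are standard.

\begin{lemma}\label{formal}
Let $K$ be a closed subgroup of $G$.
\begin{enumerate}
\item[(a)] For a $K$-manifold $Z$ we have $H^*_G(G\times_KZ)\cong H^*_K(Z)$.
For a $G$-manifold $Z$ we have $H^*_G(Z)\cong H^*_K(Z)$, provided that $H^*(G/K)=\QQ$.
\item[(b)] Suppose that $K$ is normal, and either $K$ is finite or $Z\to Z/K$ is a principal $K$-bundle.
Then $H^*_G(Z)\cong H^*_{G/K}(Z/K)$.
\item[(c)] If an equivariant finite cover of $Z$ is $G$-acyclic, then so is $Z$.
\item[(d)] Suppose that $G$ is connected and let $z\in Z$.
Then $Z$ is $G$-acyclic if and only if the orbit map $G\to Z$ of $z$ induces an isomorphism on cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the first case both sides are the cohomology of $EG\times_KZ$.
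In the second, $EG\times_KZ\to EG\times_GZ$ is a bundle with fiber $G/K$.

(b) The map $(EG\times E(G/K))\times_GZ\to E(G/K)\times_{G/K}(Z/K)$ is a map of bundles over $B(G/K)$.
On fibers it is $EG\times_KZ\to Z/K$, which is a cohomology isomorphism: by transfer if $K$ is finite, and because $EG$ is contractible in the principal case.

(c) By transfer, pullback to a finite cover of $EG\times_GZ$ is injective.

(d) If the orbit map is a cohomology isomorphism, then so is the induced map $EG=EG\times_GG\to EG\times_GZ$ of bundles over $BG$.
Conversely, the orbit map is the inclusion of a fiber in the principal bundle $Z\simeq EG\times Z\to EG\times_GZ$.
This bundle has no monodromy since $G$ is connected.
If its base is acyclic, its Serre spectral sequence has a single column.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and the role of the 27 lines}

The geometric input is the following proposition, which is proved in Section~\ref{sec:line}.

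\begin{proposition}\label{acyclic}
The space $M(1)$ is $\PGL(4)$-acyclic.
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{byproducts}]
By Lemma~\ref{formal}(c), $M$ is $\PGL(4)$-acyclic as well, and Lemma~\ref{formal}(d) gives the first assertion.
In particular $\rho^*\colon H^*(M)\to H^*(M(1))$ is an isomorphism.

The fiber of $\rho_*\QQ$ at $S$ consists of the formal combinations $\sum c_LL$ of the lines on $S$.
Thus $\rho_*\QQ=\QQ\oplus W$, where $W$ is defined by $\sum c_L=0$, and
\[H^*(M(1))=H^*(M)\oplus H^*(M;W).\]
As $\rho^*$ is the inclusion of the first summand, $H^*(M;W)=0$.

The classes of the lines span $H^2(S)$, and each has intersection number $1$ with $\eta$.
Hence $\sum c_LL\mapsto\sum c_L[L]$ is a surjection of local systems $W\to V$.
It splits because $W$ has finite monodromy.
So $H^*(M;V)$ is a summand of $H^*(M;W)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
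Since $\eta^2$ has degree $3$ on each fiber of $\pi$, the non-zero local systems $R^q\pi_*\QQ$ are
\[R^0\pi_*\QQ=\QQ,\qquad R^2\pi_*\QQ=\QQ\eta\oplus V,\qquad R^4\pi_*\QQ=\QQ\eta^2.\]
Consider the map induced by $\iota$ from the Serre spectral sequence of $M\times\PP^3\to M$ to that of $U\to M$.
Because $H^*(M;V)=0$, it is an isomorphism on the rows $q=0,2,4$ of the $E_2$ page, and the target has no other non-zero rows.
The differentials of the source vanish, so those of the target do too.
Therefore $\iota^*$ restricts to an isomorphism
\begin{equation}\label{free}
H^*(M)\oplus H^*(M)\,\eta\oplus H^*(M)\,\eta^2\xrightarrow{\ \sim\ }H^*(U).
\end{equation}
By Corollary~\ref{byproducts} and (F3), $H^*(M)\cong\Lambda(\alpha_3,\alpha_5,\alpha_7)$ vanishes in degrees $2$, $4$ and $6$.
So \eqref{free} gives $H^6(U)=0$, and in particular $\iota^*(1\otimes\eta^3)=0$.
Now \eqref{free} says that the ring map $H^*(M\times\PP^3)/(\eta^3)\to H^*(U)$ is bijective.

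The other isomorphisms come from a linear inclusion $\PP^2\subset\PP^3$, the orbit map and the K\"unneth formula.
All the maps involved are algebraic, so the isomorphisms respect mixed Hodge structures.
Finally, a non-zero monomial of degree $k$ containing $r$ of the $\alpha_i$ has type $(\frac{k+r}2,\frac{k+r}2)$.
For $r=0,2$ the degree $k$ is even and lies in $[0,4]$, $[8,16]$ respectively; for $r=1,3$ it is odd and lies in $[3,11]$, $[15,19]$ respectively.
Thus $k$ determines $r$, and $H^k(U)$ is pure of Tate type.
\end{proof}

\section{Equivariant cohomology of \texorpdfstring{$M(1)$}{M(1)}}\label{sec:line}

\subsection{Definitions and plan}

Use coordinates $x,y,z,w$ on $\PP^3$ and let $L_0=\{x=y=0\}$.
A \emph{normal form} is a cubic
\[F=xz^2+yw^2+2ay^2z+2bx^2w+g(x,y),\]
where $a,b\in\CC$ and $g$ is a binary cubic form.
To it we attach the binary quintic
\[\delta=xy\,g(x,y)-a^2y^5-b^2x^5.\]
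Let $Y\subset\CC^6$ be the open set of triples $(a,b,g)$ for which $F$ defines a smooth surface.
Let $\Gamma\subset\PGL(4)$ be the closed subgroup generated by
\begin{align*}
h_{s,t}&\colon(x,y,z,w)\mapsto(s^2x,\,t^2y,\,s^{-1}z,\,t^{-1}w)\qquad(s,t\in\CC^\times),\\
\sigma&\colon(x,y,z,w)\mapsto(y,x,w,z).
\end{align*}
These substitutions preserve $L_0$ and take normal forms to normal forms:
\begin{equation}\label{action}
\begin{aligned}
h_{s,t}&\colon\ (a,b,g)\mapsto\bigl(s^{-1}t^4a,\ s^4t^{-1}b,\ g(s^2x,t^2y)\bigr),&\quad \delta&\mapsto(st)^{-2}\delta(s^2x,t^2y),\\
\sigma&\colon\ (a,b,g)\mapsto\bigl(b,\ a,\ g(y,x)\bigr),&\quad \delta&\mapsto\delta(y,x).
\end{aligned}
\end{equation}
So $\Gamma$ acts on $Y$.
We first replace $M(1)$ by $Y$, and then use $\delta$ to replace $Y$ by $\UConf_5(\PP^1)$.

\subsection{The normal form}

\begin{lemma}\label{slice}
The map $\PGL(4)\times_\Gamma Y\to M(1)$ given by $[\gamma,F]\mapsto\gamma\cdot(\{F=0\},L_0)$ is an equivariant biholomorphism.
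\end{lemma}

\begin{proof}
It is an equivariant holomorphic map between complex manifolds of dimension $19$, so it suffices to show that it is bijective.

Given $(S,L)\in M(1)$, move $L$ to $L_0$.
The equation of $S$ is then
\[F=xQ_1(z,w)+yQ_2(z,w)+z\,q_1(x,y)+w\,q_2(x,y)+g(x,y),\]
with $Q_i$ and $q_i$ quadratic.
Along $L_0$ the gradient of $F$ is $(Q_1,Q_2,0,0)$, so $Q_1$ and $Q_2$ have no common zero.
Thus $[Q_1:Q_2]$ is a map $\PP^1\to\PP^1$ of degree $2$, and any such map is the squaring map in suitable coordinates on the source and target.
After linear changes of $(x,y)$ and of $(z,w)$, we may therefore assume that $Q_1=z^2$ and $Q_2=w^2$.
Next apply a \emph{shear}
\[(x,y,z,w)\mapsto\bigl(x,\ y,\ z+l_1(x,y),\ w+l_2(x,y)\bigr),\]
with $l_1,l_2$ linear.
It leaves $Q_1,Q_2$ unchanged and replaces $(q_1,q_2)$ by $(q_1+2xl_1,\,q_2+2yl_2)$.
Hence exactly one shear turns $F$ into a normal form.
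This proves surjectivity.

For injectivity, suppose that a projective transformation preserves $L_0$ and takes one surface in normal form to another.
We must show that it lies in $\Gamma$.
Lift it to $\gamma\in\GL(4)$, scaled so that the two normal forms satisfy $F\circ\gamma=F'$.
Write $\gamma=\gamma_0u$, where $u$ is a shear and $\gamma_0$ acts separately on $(x,y)$ and on $(z,w)$.
Comparing the terms quadratic in $(z,w)$ shows that $\gamma_0$ fixes $xz^2+yw^2$.
So it preserves the span of $z^2$ and $w^2$, in which the only squares are the multiples of $z^2$ and of $w^2$.
It follows that $\gamma_0$ is $h_{s,t}$ or $h_{s,t}\sigma$ for some $s,t$.
Then $F\circ\gamma_0$ is already a normal form, and the uniqueness of the shear gives $u=1$.
\end{proof}

\begin{lemma}\label{smooth}
A normal form $F$ defines a smooth surface if and only if $\delta$ has five distinct roots in $\PP^1$.
\end{lemma}

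\begin{proof}
The surface is always smooth along $L_0$.
By the symmetry $\sigma$, it is enough to show that it has a singular point with $x=1$ if and only if $d(y)=\delta(1,y)$ and its derivative $d'(y)$ have a common zero.
Put $f(y)=g(1,y)-a^2y^4$.
Then
\[F(1,y,z,w)=(z+ay^2)^2+yw^2+2bw+f(y),\qquad d=yf-b^2,\qquad d'=f+yf'.\]
The singular points in this chart are thus the solutions of $z=-ay^2$ and
\begin{equation}\label{singular}
f'=-w^2,\qquad f=yw^2,\qquad b=-yw.
\end{equation}
These equations imply $d=d'=0$.
Conversely, suppose that $d=d'=0$ at $y$, and choose $w$ with $w^2=-f'(y)$.
Then $d'=0$ gives $f=yw^2$, and $d=0$ gives $b^2=y^2w^2$.
So \eqref{singular} holds for $w$ or for $-w$.
\end{proof}

\subsection{Five points on the line}

\begin{lemma}\label{five}
The space $\UConf_5(\PP^1)$ is $\PGL(2)$-acyclic.
\end{lemma}

\begin{proof}
Let $A\subset\PGL(2)$ be the stabilizer of $\infty$, the group of maps $\zeta\mapsto\lambda\zeta+\mu$.
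Choosing one of the five points gives a five-sheeted cover $\PGL(2)\times_A\UConf_4(\CC)$ of $\UConf_5(\PP^1)$.
By Lemma~\ref{formal}(a), (c) and (d), it suffices to show that an orbit map $A\to\UConf_4(\CC)$ is a cohomology isomorphism.
Its composite with the discriminant $\prod_{i\ne j}(\zeta_i-\zeta_j)\colon\UConf_4(\CC)\to\CC^\times$ is a constant multiple of $\lambda^{12}$, so it is non-zero on $H^1$.
This is enough, since both spaces have the Betti numbers of a circle by (F2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{acyclic}]
The action on $[x:y]$ defines a homomorphism $\Gamma\to\PGL(2)$ whose image is the stabilizer $N$ of the set $\{0,\infty\}$.
Its kernel $K$ consists of the $h_{s,\pm s}$.
By \eqref{action}, with $\lambda=s^3$, the group $K\cong\CC^\times\times\{\pm1\}$ acts on $Y$ by
\[(a,b,g)\mapsto(\lambda a,\ \pm\lambda b,\ \lambda^2g).\]
Its $2$-torsion subgroup $K_0$, which is normal in $\Gamma$, acts by the four changes of sign of $a$ and $b$.
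The coefficients of $\delta$ are $-a^2$, $-b^2$ and the four coefficients of $g$.
So by Lemma~\ref{smooth}, $\delta$ identifies $Y/K_0$ with the space of all binary quintics with distinct roots.
On that space $K/K_0\cong\CC^\times$ acts freely by scaling, with quotient $\UConf_5(\PP^1)$.
By \eqref{action}, the remaining action of $\Gamma/K=N$ is the usual one.

Lemma~\ref{slice} and Lemma~\ref{formal}(a), followed by Lemma~\ref{formal}(b) for $K_0$ and then for $K/K_0$, now give
\[H^*_{\PGL(4)}(M(1))\cong H^*_\Gamma(Y)\cong H^*_N(\UConf_5(\PP^1)).\]
The space $\PGL(2)/N=\UConf_2(\PP^1)$ deformation retracts to the space $\RR\PP^2$ of antipodal pairs, which has the rational cohomology of a point.
Hence Lemma~\ref{formal}(a) and Lemma~\ref{five} give
\[H^*_N(\UConf_5(\PP^1))\cong H^*_{\PGL(2)}(\UConf_5(\PP^1))=\QQ.\qedhere\]
\end{proof}

\begin{remark}
The points $[x:y]$ parametrize the planes through $L_0$.
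The roots of $\delta$ are the five planes whose residual conic is singular, and $0,\infty$ are the two planes whose residual conic meets $L_0$ in a double point.
These are the five plus two points of \cite{DGK05}.
The proof works because the two points are allowed to coincide with any of the five, so that forgetting them has the rationally acyclic fiber $\UConf_2(\PP^1)$.
\end{remark}

\end{document}
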